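\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Sharp thresholds for the ``Rolling carpet'' strategy in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rolling carpet strategy fights an invasive species by killing individuals, or by releasing sterile males, in a strip of width $L$ that moves at a constant speed $c$. For a bistable equation on the line, Almeida, L\'eculier and Vauchelet found a critical width $\Lambda(c)$ for the existence of traveling waves. We give a necessary and sufficient condition for the killing strategy to eradicate the population, for every speed and in every dimension, with no convexity assumption on the reaction term and no restriction on the killing rate. On the line the condition is $L\ge\Lambda(c)$, although no traveling wave exists at the critical width when the carpet is fast. For an expanding annulus in dimension $d\ge2$ the condition is $L>\Lambda(c)$: at the critical width the whole space is reinvaded, however large the initial radius. We also obtain a variational formula for $\Lambda(c)$, which shows that the zero-slope characterization of the critical wave in the literature is incorrect. For sterile males, we identify the eradication threshold in every dimension and we settle the critical case on the line.
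\end{abstract}

\textbf{Keywords}: Reaction-diffusion equations; forced traveling waves; sharp threshold; sterile insect technique.

\textbf{AMS subject classifications}: 35K57, 35B40, 35C07, 92D25.

\section{Introduction}

A rolling carpet is a treated strip that is pushed steadily from a cleared region into an infested one. Almeida, L\'eculier and Vauchelet \cite{ALV} studied two treatments on the line, killing and the release of sterile males. For each of them they found a threshold above which a retreating traveling wave exists. This article addresses three further questions:
\begin{itemize}
\item Does this threshold decide the fate of the population?
\item What happens exactly at the threshold?
\item Do the answers depend on the dimension?
\end{itemize}

\subsection{The mathematical models}

Without treatment, the density $v(t,y)$, $y\in\R^d$, solves $\partial_tv-\Delta v=g(v)$. We assume that $g\in C^2([0,1])$ and that, for some $\alpha\in(0,1)$,
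\begin{equation}\label{H1}\tag{H1}
\begin{gathered}
g(0)=g(\alpha)=g(1)=0,\qquad g<0\text{ on }(0,\alpha),\qquad g>0\text{ on }(\alpha,1),\\
g'(0)<0,\qquad g'(\alpha)>0,\qquad g'(1)<0,\qquad \int_0^1g>0.
\end{gathered}
\end{equation}
We write $G(u)=\int_0^ug$, and $\beta$ is the zero of $G$ in $(\alpha,1)$. By \cite{AW}, there is $c^*\ge2\sqrt{g'(\alpha)}$ such that $-cu'-u''=g(u)$ has a decreasing solution from $\alpha$ to $0$ if and only if $c\le-c^*$. If $g$ is convex on $(0,\alpha)$, then $c^*=2\sqrt{g'(\alpha)}$.

Given a speed $c<0$ and an initial position $R\ge0$, we set
\[
x=R+|c|t-\rho(y),\qquad\text{where}\quad\rho(y)=-y\ \text{ if }d=1,\qquad\rho(y)=|y|\ \text{ if }d\ge2 .
\]
The carpet is the set $\{0<x<L\}$. For $d=1$ it is an interval moving to the left, as in \cite{ALV}. For $d\ge2$ it is an expanding annulus, as in \cite{ALNV}. Initial data $v_0$ and traveling waves take their values in $[0,1]$.

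\begin{definition}\label{def}
A strategy \emph{eradicates} if for every $\theta\in(0,\alpha)$ there is $A>0$ such that $v(t,\cdot)\to0$ locally uniformly as $t\to+\infty$ whenever
\begin{equation}\label{data}
R\ge A\qquad\text{and}\qquad v_0\le\theta\ \text{ on }\{\rho\le R+A\}.
\end{equation}
It \emph{fails} if $v(t,\cdot)\to1$ locally uniformly for every $R\ge0$ and every $v_0$ such that $\liminf_{\rho\to+\infty}v_0>\alpha$.
\end{definition}

Condition \eqref{data} says that the carpet starts well inside a large region where the density is below the Allee threshold. No decay rate and no symmetry are imposed on $v_0$. For $d=1$ the value of $R$ plays no role, by translation invariance. The two properties exclude each other.

\subsubsection{The killing strategy}

Individuals in the carpet die at a rate $\mu>0$:
\[
\partial_tv-\Delta v=g(v)1_{\{x\notin(0,L)\}}-\mu v1_{\{0<x<L\}}.
\]
The traveling waves are the solutions of
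\begin{equation}\label{P1}\tag{$\mathcal P_1$}
-cu'-u''=g(u)1_{\{x\notin(0,L)\}}-\mu u1_{\{0<x<L\}},\qquad u(-\infty)=1,\quad u(+\infty)=0.
\end{equation}
In this problem we also allow $c=0$.

\subsubsection{The sterile males strategy}

Sterile males are released in the carpet at a rate $M$ and die at a rate $\mu_S>0$:
\[
\partial_tv-\Delta v=g(v,m),\qquad\partial_tm-\Delta m=M1_{\{0<x<L\}}-\mu_Sm,\qquad m(0,\cdot)=0.
\]
Here $g\in C^2([0,1]\times[0,+\infty))$, the function $g(u)=g(u,0)$ satisfies \eqref{H1}, and for some $\mu>0$
\begin{equation}\label{H2}\tag{H2}
g(0,m)=0,\qquad\partial_mg(u,m)<0\ \text{ for }u>0,\qquad\lim_{m\to+\infty}g(u,m)=-\mu u.
\end{equation}
The bounded solution of $-cm_S'-m_S''+\mu_Sm_S=M1_{(0,L)}$ is
\begin{equation}\label{mS}
m_S(x)=\frac{M}{\sqrt{c^2+4\mu_S}}\int_0^L\exp\Big(\frac{|c|(x-\xi)-\sqrt{c^2+4\mu_S}\,|x-\xi|}{2}\Big)d\xi,
\end{equation}
and the traveling waves are the solutions of
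\begin{equation}\label{P2}\tag{$\mathcal P_2$}
-cu'-u''=g(u,m_S(x)),\qquad u(-\infty)=1,\quad u(+\infty)=0.
\end{equation}

\subsection{Biological motivations}

These models were proposed for the control of mosquitoes that transmit diseases, and we refer to \cite{ALV,ALNV} for their derivation. Insecticide and sterile males are costly, so one wants the smallest treatment that works. In the field a cleared area is surrounded by the infestation, and the carpet has to be curved. It is then natural to ask whether the planar threshold is still the relevant one.

\subsection{Main results and comments}

We begin with the traveling waves of the killing strategy.

\begin{theorem}\label{T1}
Assume \eqref{H1} and let $\mu>0$. There is a continuous and strictly decreasing function $\Lambda:(-\infty,0]\to(0,+\infty)$, given by \eqref{Lambda} below, such that \eqref{P1} has no solution for $L<\Lambda(c)$ and has a solution with $u'<0$ for $L>\Lambda(c)$. Moreover:
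\begin{enumerate}
\item If $|c|<c^*$, then \eqref{P1} has a solution for $L=\Lambda(c)$. Every such solution satisfies $\alpha<u(\Lambda(c))<\beta$ and $u'<0$ on $\R$. In particular $u'(\Lambda(c))<0$.
\item If $|c|\ge c^*$, then \eqref{P1} has no solution for $L=\Lambda(c)$, and
\begin{equation}\label{asym}
\Big|\Lambda(c)-\frac{|c|+\sqrt{c^2+4\mu}}{2\mu}\,\ln\frac1\alpha\Big|\le\frac1{|c|}.
\end{equation}
\end{enumerate}
\end{theorem}

For sterile males the critical case depends on more than $c^*$.

\begin{theorem}\label{T2}
Assume \eqref{H1} and \eqref{H2}, and let $c<0$, $L>0$. There is $\Pi(c,L)\in(0,+\infty)$ such that \eqref{P2} has no solution for $M<\Pi(c,L)$ and has a solution for $M>\Pi(c,L)$. Moreover:
\begin{enumerate}
\item If $|c|<c^*$, there is a solution for $M=\Pi(c,L)$.
\item If $c^2\ge4\sup\partial_ug(u,m)$, there is no solution for $M=\Pi(c,L)$.
\item Whatever $g(\cdot,0)$, $c$, $L$ and $\mu_S$ are, one can choose $g(u,m)$ satisfying \eqref{H2} so that there is a solution for $M=\Pi(c,L)$.
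\item As $c\to-\infty$, $L\,\Pi(c,L)/|c|\to m^*\in(0,+\infty)$, where $m^*$ is the infimum of the $n>0$ for which the solution of
\begin{equation}\label{kin}
\dot u=g(u,ne^{-\mu_S\tau}),\qquad u(0)=1,
\end{equation}
tends to $0$.
\end{enumerate}
\end{theorem}

Our main result concerns the population itself.

\begin{theorem}\label{T3}
Assume \eqref{H1}, and let $c<0$ and $L,\mu>0$.
\begin{enumerate}
\item For $d=1$, the killing strategy eradicates if $L\ge\Lambda(c)$ and fails if $L<\Lambda(c)$.
\item For $d\ge2$, it eradicates if $L>\Lambda(c)$ and fails if $L\le\Lambda(c)$.
\item Under \eqref{H2}, in every dimension, the sterile males strategy eradicates if $M>\Pi(c,L)$ and fails if $M<\Pi(c,L)$. For $d=1$ it also eradicates if $M=\Pi(c,L)$.
\end{enumerate}
\end{theorem}

The classification is thus complete for the killing strategy. For sterile males we leave one case open, namely $M=\Pi(c,L)$ with $d\ge2$.

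At the threshold, a traveling wave is neither necessary nor sufficient for eradication. On the line, a fast critical carpet has a stationary profile equal to the unstable state $\alpha$ behind it, and we show that the population falls on the lower side of this state. In higher dimension, curvature acts as an additional speed of order $1/t$. This perturbation tends to zero, but it is not integrable, and the population always ends up crossing a critical carpet.

Theorem \ref{T1} removes two hypotheses of \cite[Theorem 1]{ALV}: the inequality $g(u)\ge-\mu u$, which makes the equation monotone in $L$, and the convexity of $g$ on $(0,\alpha)$. It also corrects that theorem, which asserts that the critical wave satisfies $u'(\Lambda(c))=0$. A decreasing wave with $u'(L)=0$ does exist when $|c|<c^*$, but its width is always strictly larger than $\Lambda(c)$. Section \ref{S5} gives an example that can be checked by hand.

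\subsection{State of the art}

Bistable fronts and their stability go back to \cite{AW,FM}. Blocking by a fixed gap was studied in the phase plane by Lewis and Keener \cite{LK}, who related the critical width to a limit point bifurcation. A fixed gap with a linear death term was considered by Berestycki, Rodr\'iguez and Ryzhik \cite{BRR}. Lai and Lu \cite{LL} studied the corresponding Cauchy problem for the cubic nonlinearity, including the critical width. The zero-slope characterization is stated for $c=0$ in \cite[Theorem 4]{BRR} and in \cite[Section 2]{LL}. Our references to statements in \cite{ALV,BRR,LL} are to the arXiv versions. Fixed barriers of sterile males are treated in \cite{AEV}.

For moving carpets, the thresholds $\Lambda$ and $\Pi$ and their divergence as $c\to-\infty$ are due to \cite{ALV}. The role of the fronts from $\alpha$ to $0$ was also found there. The resulting dichotomy is stated without convexity in \cite[Proposition 3]{ALV}, but the argument for slow carpets relies on the zero-slope wave. The value $M=\Pi$ is not considered in \cite{ALV}, and higher dimensions are proposed as a perspective. L\'eculier and Nguyen \cite{LN} then treated a monostable system. Almeida, L\'eculier, Nguyen and Vauchelet \cite{ALNV} proved that an expanding annulus eradicates in the plane when its width and the release rate are large enough. Their model has four compartments and is more detailed than ours, but their conditions are only sufficient. The optimization of the spatial distribution of the action is a different question, studied in \cite{ALNP,BT,BCS}.

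We borrow minimal solutions and sub-solutions supported on a half-line from \cite{BRR,ALV}, and the sliding method from \cite{BN}. Our time-dependent barriers are variants of those of Fife and McLeod \cite{FM}. Since the waves cannot be translated here, we use correctors that may change sign.

\subsection{Outline of the paper}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}. Each of these sections states intermediate results, deduces the theorem, and then proves those results. Section \ref{S5} contains the example and Section \ref{S6} concludes.

Throughout, $s=|c|$, and $C$, $\eta$ denote positive constants that may change from line to line. Sub- and super-solutions are bounded and are understood in the weak sense. In particular, a sub-solution may have corners at which its derivative jumps upwards. We extend $g$ in a $C^2$ way to $u\in\R$.

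\section{Study of the killing strategy}\label{S2}

\subsection{Intermediate results}

Outside the carpet, a wave solves
\begin{equation}\label{aut}
u''-su'+g(u)=0 .
\end{equation}
The energy $E=\frac12u'^2+G(u)$ satisfies $E'=su'^2\ge0$. We first describe the two tails.

\begin{lemma}\label{tails}
Let $s\ge0$, and consider solutions of \eqref{aut} with values in $[0,1]$.
\begin{enumerate}
\item There is a continuous function $Q$, positive on $[0,1)$ and with $Q(1)=0$, such that the solutions on a left half-line with limit $1$ are those of $u'=-Q(u)$.
\item There are $\beta_s\in[\alpha,\beta]$ and a continuous function $P<Q$ on $[0,\beta_s]$, positive except at the two endpoints where it vanishes, such that $u'=-P(u)$, $0<u<\beta_s$, is an arc of the stable manifold of $0$. We have $\beta_s=\alpha$ if and only if $s\ge c^*$.
\item A solution on a right half-line with limit $0$ or $\alpha$ satisfies $u\le\beta_s$ and $|u'|\le P(u)$. If the limit is $\alpha$, it is constant.
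\item As $s$ increases, $Q$ does not decrease, and $P$ and $\beta_s$ do not increase. The function $Q$, and the graph of $P$ over $[\alpha,\beta_s]$, depend continuously on $s$.
\end{enumerate}
\end{lemma}

We work with the variables $u$ and $w=su-u'$. The tails become the graphs of $\hat P(u)=su+P(u)$ and $\hat Q(u)=su+Q(u)$, and \eqref{aut} gives
\begin{equation}\label{hat}
\hat P'=-g/P,\qquad\hat Q'=-g/Q.
\end{equation}
Both functions increase up to $\alpha$ and decrease afterwards. Since $P<Q$, the difference $\hat Q-\hat P$ decreases on $[0,\alpha]$. We set $\hat Q(u)=s$ for $u\ge1$, and
\[
X(a)=(a,\hat P(a)),\qquad D(u,w)=w-\hat Q(u).
\]
In the backward variable $z=L-x$, the equation in the carpet reads
\begin{equation}\label{coop}
\dot u=w-su,\qquad\dot w=\mu u .
\end{equation}
This linear system is cooperative, and its flow $S_z$ is a matrix with positive entries for $z>0$. The slope $p=\dot u$ solves $\dot p=\mu u-sp$. Hence, if $u>0$ and $p\ge0$ at $z=0$, then $p>0$ for all $z>0$.

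For $a\in[\alpha,\beta_s]$, the function $z\mapsto D(S_zX(a))$ is therefore negative at $0$ and increases at a rate at least $\mu\alpha$. Its unique zero $\ell(a)>0$ depends continuously on $a$. We define
\begin{equation}\label{Lambda}
\Lambda(c)=\min_{\alpha\le a\le\beta_s}\ell(a).
\end{equation}
We call \emph{profile} a solution on $\R$ of the differential equation in \eqref{P1}, with values in $[0,1]$ and with $u(-\infty)=1$. The next proposition applies to all profiles, monotone or not.

\begin{proposition}\label{lower}
If a profile tends to $0$ or to $\alpha$ at $+\infty$, then $L\ge\Lambda(c)$. In case of equality, $(u,w)(L)=X(a)$ for a minimizer $a$ of \eqref{Lambda}.
\end{proposition}

\begin{proposition}\label{interior}
If $s<c^*$, neither $\alpha$ nor $\beta_s$ is a minimizer of \eqref{Lambda}.
\end{proposition}

\begin{proposition}\label{propL}
The function $\Lambda$ is continuous and strictly decreasing in $c$. It satisfies \eqref{asym} for $s\ge c^*$.
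\end{proposition}

\subsection{Proof of Theorem \ref{T1}}

Suppose that $D(S_LX(a))=0$ for some $a\in(0,\beta_s)$. Then $S_LX(a)=(b,\hat Q(b))$, and $b<1$ because $p>0$. Gluing this arc of \eqref{coop} to the two tails gives a solution of \eqref{P1} with $u'<0$ on $\R$.

For $L>\Lambda(c)$, the continuous function $a\mapsto D(S_LX(a))$ equals $-Q(0)<0$ at $a=0$ and is positive at a minimizer. It vanishes in between, which gives a solution. For $L<\Lambda(c)$ there is no solution, by Proposition \ref{lower}.

Let $L=\Lambda(c)$. If $s<c^*$, the minimizers lie in $(\alpha,\beta_s)$ by Proposition \ref{interior}. Each of them gives a solution, and there are no others by Proposition \ref{lower}. If $s\ge c^*$, the only minimizer is $\alpha$, and $P(\alpha)=0$. It gives a profile equal to $\alpha$ on $[L,+\infty)$, and Proposition \ref{lower} shows that \eqref{P1} has no solution. The remaining statements are Proposition \ref{propL}.\qed

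\subsection{The tails}

\begin{proof}[Proof of Lemma \ref{tails}]
The points $(0,0)$ and $(1,0)$ are saddles. On the branch of the unstable manifold of $1$ that enters $\{u<1\}$, we have $E\ge G(1)>G(u)$ as long as $0\le u<1$. So $u'$ does not vanish, which proves 1.

On the positive branch of the stable manifold of $0$ we have $E\le0$. This gives $u\le\beta$ and $P<Q$. Follow this branch backwards as long as $u'<0$, and let $\beta_s$ be the value that $u$ reaches. If it is reached at a finite point, then $u''<0$ there, so $\beta_s>\alpha$. Otherwise $\beta_s=\alpha$ and the branch is a decreasing front from $\alpha$ to $0$. This proves 2.

Before such a finite point we have $E\le G(\beta_s)$. Hence $u\le\beta_s$ and $\frac12u'^2\le G(\beta_s)-G(u)\le\frac12P(u)^2$. A solution with limit $\alpha$ has $E\le G(\alpha)=\min_{[0,1]}G$, so it is constant. This proves 3.

Both $P$ and $Q$ solve $(p^2/2)'=-sp-g$. Let $s_1<s_2$. The function $P_1^2-P_2^2$ vanishes at $0$, and its derivative is positive wherever $P_1\le P_2$ and $P_2>0$. Thus $P_1>P_2$ on $(0,\beta_{s_2})$, and $\beta_{s_1}\ge\beta_{s_2}$. It follows that $(P_1^2-P_2^2)'\le2(s_2-s_1)P_2$, and then that
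\[
P_1^2-P_2^2\le C(s_2-s_1),\qquad 2G(\beta_{s_1})-2G(\beta_{s_2})\le P_1(\beta_{s_2})^2\le C(s_2-s_1).
\]
As $P_1$ decreases beyond $\alpha$, the graph is continuous in $s$ for the Hausdorff distance.

The unstable eigenvalue at $1$ increases with $s$, so $Q_1<Q_2$ just below $1$. At a largest contact point in $[0,1)$ we would have $(Q_1^2-Q_2^2)'>0$, which is impossible. The continuity of $Q$ is that of the unstable manifold with respect to parameters.
\end{proof}

\subsection{Study of the critical case $L=\Lambda(c)$}

\begin{proof}[Proof of Proposition \ref{lower}]
By uniqueness for the Cauchy problem, $u>0$. Also $b=u(0)<1$, since otherwise $u$ would exceed $1$ in the carpet. Hence $u'(0)=-Q(b)<0$.

Let $x_0$ be the first zero of $u'$ in $(0,L)$, or $x_0=L$ if there is none. Put $Y=(a,w_0)=(u,w)(x_0)$. If $x_0<L$, then $u$ increases on $[x_0,L]$. In both cases, point 3 of Lemma \ref{tails} gives
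\[
a<b,\qquad a\le\beta_s,\qquad w_0\le\hat P(a).
\]
Let $a^+=\max(a,\alpha)$. Then $X(a^+)\ge Y$ componentwise, and so
\[
(b^+,w^+):=S_{x_0}X(a^+)\ge S_{x_0}Y=(b,\hat Q(b)).
\]
If $b\ge\alpha$, this yields $D(b^+,w^+)\ge0$, with strict inequality unless $Y=X(a^+)$.

If $b<\alpha$, then $a^+=\alpha$. By \eqref{coop}, the difference between the second components of two ordered orbits is nondecreasing. Using the monotonicity of $\hat P$ and of $\hat Q-\hat P$ on $[0,\alpha]$, we obtain
\[
w^+\ge\hat Q(b)+\hat P(\alpha)-\hat P(a)>\hat Q(b)+\hat P(\alpha)-\hat P(b)>\hat Q(\alpha)\ge\hat Q(b^+),
\]
that is, $D(b^+,w^+)>0$.

In both cases $L\ge x_0\ge\ell(a^+)\ge\Lambda(c)$. Equality throughout forces $x_0=L$, $Y=X(a^+)$ and $\ell(a^+)=\Lambda(c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interior}]
Let $a_*$ be a minimizer and $J=D\circ S_{\Lambda(c)}$. Then $J(X(a))\le0$ on $[\alpha,\beta_s]$, with equality at $a_*$. We have $\nabla D=(g/Q,1)$ for $\alpha<u<1$. So $J$ is $C^1$ near $X(a_*)$ and both its partial derivatives are positive. For $a\in(\alpha,\beta_s)$ close to $a_*$,
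\[
\frac{d}{da}J(X(a))=\partial_uJ-\frac{g(a)}{P(a)}\,\partial_wJ .
\]
If $a_*=\alpha$, this derivative is positive near $a_*$, because $g(\alpha)=0<P(\alpha)$. If $a_*=\beta_s$, it tends to $-\infty$ as $a\to a_*$, because $P(\beta_s)=0<g(\beta_s)$. In either case $J(X(a))>0$ for some $a\in(\alpha,\beta_s)$, a contradiction.
\end{proof}

\subsection{Study of $\Lambda(c)$}

\begin{proof}[Proof of Proposition \ref{propL}]
The quantity $D(S_zX)$ is continuous in $(s,z,X)$, and it is strictly increasing in $z$ for the points $X$ used in \eqref{Lambda}. So its zero is continuous in $(s,X)$. The continuity of $\Lambda$ then follows from point 4 of Lemma \ref{tails}.

Let $s_1<s_2$, and let $a$ be a minimizer for $s_2$. It is admissible for $s_1$. As functions of $u\ge a$, the slopes $p_i$ of the two orbits solve $(p_i^2/2)'=\mu u-s_ip_i$, with $p_1(a)\ge p_2(a)$. As for $P$, we get $p_1>p_2$ for $u>a$. Since $Q_1\le Q_2$, the points $b_i$ at which $p_i=Q_i$ satisfy $b_1<b_2$. Therefore
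\[
\Lambda(-s_1)\le\int_a^{b_1}\frac{du}{p_1}<\int_a^{b_2}\frac{du}{p_2}=\Lambda(-s_2).
\]

Now let $s\ge c^*$, and let $\nu>0$ solve $\nu^2+s\nu=\mu$. The orbit of $X(\alpha)$ is
\[
u(z)=\alpha\,\frac{(s+\nu)e^{\nu z}+\nu e^{-(s+\nu)z}}{s+2\nu},
\]
and $\dot u\le\nu u$. Thus $b=u(\Lambda)<1$ satisfies $s\le\hat Q(b)\le(s+\nu)b$. It follows that
\[
\frac{s}{s+\nu}\le b\le\alpha e^{\nu\Lambda}\le\frac{s+2\nu}{s+\nu}\,b\le1+\frac\nu s .
\]
Hence $|\nu\Lambda+\ln\alpha|\le\nu/s$, which is \eqref{asym}.
\end{proof}

\section{The sterile male release strategy}\label{S3}

\subsection{Intermediate results}

From now on $s>0$. The results of this subsection hold for both strategies. Let $F(x,u)$ be the right-hand side of \eqref{P1} or of \eqref{P2}, and
\[
\cN u=u''-su'+F(x,u).
\]
A profile is a solution of $\cN u=0$ with values in $[0,1]$ and $u(-\infty)=1$. By \eqref{mS}, $m_S$ is positive, decays exponentially at $+\infty$, and satisfies $m_S\le C\min(1,e^{sx})$. In particular $F(x,\cdot)\to g$ in $C^1$, exponentially fast, as $|x|\to\infty$. We fix small $\delta_0,\omega_0>0$ such that
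\begin{equation}\label{stable}
\partial_uF(x,u)\le-2\omega_0\qquad\text{if $|x|$ is large and }\min(|u|,|u-1|)\le2\delta_0 .
\end{equation}
For a solution of $\cN u=0$, the energy now satisfies
\begin{equation}\label{energy}
E'=su'^2-(F-g)u'\ge\frac s2u'^2-\frac1{2s}(F-g)^2 .
\end{equation}

\begin{lemma}\label{limits}
A solution of $\cN u=0$ with values in $[0,1]$ has limits in $\{0,\alpha,1\}$ at $\pm\infty$, and $u'(\pm\infty)=0$.
\end{lemma}

If $Z$ is a sub-solution with values in $[0,1]$, the solution of $\partial_tu=\cN u$ starting from $Z$ increases to a stationary solution, which we denote by $U[Z]$. It lies below every super-solution that is above $Z$. It is a profile if $Z(-\infty)>\alpha$.

Fix $\eps_0>0$ so small that $\underline g(u)=g(u)-\eps_0u$ is bistable, with largest zero $\sigma\in(1-\delta_0,1)$ and $\int_0^\sigma\underline g>0$. Let $\chi$ be the decreasing solution of $\chi''+\underline g(\chi)=0$ on $(-\infty,0)$ with $\chi(-\infty)=\sigma$ and $\chi(0)=0$, extended by $0$. The function $\chi_k=\chi(\cdot+k)$ is a sub-solution for all large $k$, say $k\ge k_0$.

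\begin{proposition}\label{minimal}
The profile $U=U[\chi_k]$ does not depend on $k\ge k_0$. It lies below every super-solution $W\ge0$ with $W(-\infty)\ge1$.
\end{proposition}

We call $U$ the \emph{minimal profile}. A wave exists if and only if $U(+\infty)=0$. We set
\[
q(x)=\partial_uF(x,U(x)),\qquad\cL=\partial_{xx}-s\partial_x+q,\qquad H=-\partial_{xx}+\frac{s^2}4-q .
\]

\begin{lemma}\label{linear}
Assume that $U(+\infty)=0$. If $\omega\in[0,\omega_0]$ is not an eigenvalue of $H$ in $L^2(\R)$, then $(\cL+\omega)\psi=-1$ has a solution $\psi\in W^{2,\infty}(\R)$, and $\psi$ has positive limits at $\pm\infty$.
\end{lemma}

\subsection{Proof of Theorem \ref{T2}}

\textbf{The threshold.} Let $U_M$ be the minimal profile for the rate $M\ge0$. It is nonincreasing in $M$ by Proposition \ref{minimal}, and $U_0\equiv1$ by Lemma \ref{tails}.

As in \cite{ALV}, take a wave of the killing problem with rate $\mu/2$ and a large width $L'$. It is bounded away from $0$ on $[0,L']$, and the limit in \eqref{H2} is uniform by Dini's theorem. So this wave is a super-solution for large $M$, and then $U_M(+\infty)=0$. We can therefore define
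\[
\Pi=\inf\{M\ge0:\ U_M(+\infty)\ne1\}.
\]
As $M\downarrow\Pi$, the functions $U_M$ increase to a profile for the rate $\Pi$. Their energies are nonpositive at $+\infty$. By \eqref{energy}, they are at most $Ce^{-\eta x}$ for $x\ge0$, uniformly in $M\le\Pi+1$. Since $G(1)>0$, the limit profile does not tend to $1$. Hence
\begin{equation}\label{closed}
U_\Pi(+\infty)\in\{0,\alpha\},
\end{equation}
and in particular $\Pi>0$. There is no wave for $M<\Pi$.

Let $M>\Pi$ and suppose that $U_M(+\infty)\ne0$. Then $U_M$ and $U_\Pi$ both tend to $\alpha$, and $\phi=U_\Pi-U_M\ge0$ tends to $0$. Since $\partial_mg<0<\partial_ug$ near $(\alpha,0)$, we have $(\phi'-s\phi)'<0$ for large $x$. As $\phi'-s\phi\to0$, this gives $\phi'>s\phi\ge0$ for large $x$, a contradiction. So $U_M$ is a wave.

\medskip
\textbf{Proof of 1.} Suppose that $U_\Pi(+\infty)=\alpha$. Since $s<c^*$, equation \eqref{aut} has a solution $\Psi$ on $[0,+\infty)$ that decreases from $\beta_s>\alpha$ to $0$. It is a super-solution because $F\le g$. Choose $B$ with $U_\Pi(B)<\beta_s$. The function equal to $U_\Pi$ for $x\le B$ and to $\min(U_\Pi,\Psi(\cdot-B))$ for $x\ge B$ is a super-solution that tends to $0$. This contradicts Proposition \ref{minimal}, and \eqref{closed} concludes.

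\medskip
\textbf{Proof of 2.} Suppose that $U_\Pi(+\infty)=0$. Since $q\le s^2/4$, zero is not an eigenvalue of $H$. Take $\psi$ from Lemma \ref{linear} with $\omega=0$. For small $\eps>0$, the function $W=U_\Pi+\eps\psi$ satisfies
\[
W>0,\qquad W(-\infty)>1,\qquad W(+\infty)<\alpha,\qquad\cN W\le-\eps/2 .
\]
It remains a super-solution for $M$ slightly smaller than $\Pi$. Then $U_M\le W$, which contradicts the definition of $\Pi$.

\medskip
\textbf{Proof of 3.} For $k,\eps>0$ and $\mu=1+k+\max_{[0,1]}|g'|$, let
\[
g(u,m)=-\mu u+e^{-\eps m}\Big[g(u)+\mu u-\frac{km}{1+m}\,u(u-\alpha)^2\Big].
\]
The bracket is positive on $(0,1]$. So \eqref{H2} holds, and $g(u,m)\le g(u)-\frac{km}{1+m}u(u-\alpha)^2$.

Fix a decreasing $C^2$ function $W$ from $1$ to $0$ such that $W'=-Q(W)$ where $W\ge\alpha/2$ and $W'=-P(W)$ where $W\le\alpha/4$. For $M=1$ and a large $k$, it is a super-solution whatever $\eps$ is. Hence $\Pi\le1$.

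Suppose that $U_\Pi(+\infty)=\alpha$. We have $|F-g|\le Cm_S(|U_\Pi-\alpha|+\eps)$, and $\tilde E=E-G(\alpha)$ satisfies $\tilde E\ge\eta(U_\Pi-\alpha)^2$. So \eqref{energy} gives $\tilde E'\ge-Cm_S^2(\tilde E+\eps^2)$. Since $\tilde E(+\infty)=0$, Gronwall's lemma yields $G(1)-G(\alpha)=\tilde E(-\infty)\le C\eps^2$, with $C$ independent of $\eps$. This is false for small $\eps$, and then $U_\Pi$ is a wave by \eqref{closed}.

\medskip
\textbf{Proof of 4.} The solution of \eqref{kin} is strictly decreasing in $n$ and tends to a zero of $g$. The limit is $1$ for small $n$ and $0$ for large $n$. It is $\alpha$ for at most one $n$, since the difference of two such solutions would be positive and eventually increasing. Thus $0<m^*<+\infty$, and the limit is $1$ for $n<m^*$ and $0$ for $n>m^*$.

Fix $n\neq m^*$, take $M=ns/L$ and let $s\to+\infty$. By \eqref{mS},
\[
m_S(s\tau)\le Ce^{-\mu_S|\tau|/2},\qquad m_S(s\tau)\to ne^{-\mu_S\tau}1_{\{\tau>0\}}\quad\text{locally uniformly in }\tau\ne0 .
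\]
Integrating $(e^{-sx}U_M')'=-e^{-sx}F$, we find that $u_s(\tau)=U_M(s\tau)$ satisfies
\[
\dot u_s(\tau)=\int_0^\infty e^{-\xi}\,g\big(u_s(\tau+\xi/s^2),\,m_S(s\tau+\xi/s)\big)\,d\xi .
\]
So the $u_s$ are uniformly Lipschitz, and $|\dot u_s-g(u_s)|\le C(s^{-2}+e^{-\mu_S|\tau|/2})$. Hence there is $\tau_0$ such that, for large $s$ and $|\tau|\ge\tau_0$, the function $u_s$ can cross the level $(1+\alpha)/2$ only upwards and the level $\alpha/2$ only downwards.

In particular $u_s\ge(1+\alpha)/2$ for $\tau\le-\tau_0$. Any limit of the $u_s$ solves $\dot u=g(u)$ for $\tau<0$, so it equals $1$ there, and it solves \eqref{kin} for $\tau>0$. The crossing rule now shows that, for large $s$, $U_M(+\infty)=0$ if $n>m^*$ and $U_M(+\infty)=1$ if $n<m^*$.\qed

\subsection{Proofs of the intermediate results}

\begin{proof}[Proof of Lemma \ref{limits}]
By interior estimates, $u'$, $u''$ and $E$ are bounded. The last term of \eqref{energy} is integrable. Hence $u'\in L^2(\R)$, $u'(\pm\infty)=0$ and $E'\in L^1(\R)$. So $G(u)$ has limits at $\pm\infty$. Since $G$ is not constant on any interval, $u$ has limits too, and the equation shows that they are zeros of $g$.
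\end{proof}

\begin{proof}[Proof of Proposition \ref{minimal}]
We have $W>0$ by the strong maximum principle, and $W\ge\chi_k$ for very large $k$. Let $k$ decrease to $k_0$. As $W(-\infty)>\sigma$, a first contact would occur at a finite point of $(-\infty,-k)$, and the strong maximum principle excludes it. So $W\ge\chi_k$, and therefore $W\ge U[\chi_k]$, for every $k\ge k_0$. Taking $W=U[\chi_{k'}]$ shows the independence of $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
By \eqref{stable}, $q+\omega\le-\omega_0$ outside a compact set. So $\cL+\omega:W^{2,\infty}\to L^\infty$ is a compact perturbation of an isomorphism, and it suffices to prove that it is injective. If $\phi$ is in its kernel, the maximum principle near $-\infty$ gives $|\phi|\le C\min(1,e^{sx})$. Then $e^{-sx/2}\phi$ belongs to $L^2$ and to the kernel of $H-\omega$, so $\phi=0$.

The translates of $\psi$ converge at $\pm\infty$ to the unique bounded solutions of the limiting equations. These are the constants $(|g'(0)|-\omega)^{-1}$ and $(|g'(1)|-\omega)^{-1}$.
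\end{proof}

\section{Eradication and failure}\label{S4}

\subsection{Intermediate results}

The first three propositions concern both strategies.

\begin{proposition}\label{super}
If $L>\Lambda(c)$, respectively $M>\Pi(c,L)$, the strategy eradicates in every dimension.
\end{proposition}

\begin{proposition}\label{line}
If $d=1$ and $U(+\infty)\in\{0,\alpha\}$, the strategy eradicates.
\end{proposition}

\begin{proposition}\label{fail}
If $U(+\infty)=1$, the strategy fails in every dimension.
\end{proposition}

\begin{proposition}\label{curved}
If $d\ge2$ and $L=\Lambda(c)$, the killing strategy fails.
\end{proposition}

\subsection{Proof of Theorem \ref{T3}}

Above the threshold we apply Proposition \ref{super}. Below it, $U(+\infty)=1$, by Proposition \ref{lower} and Lemma \ref{limits} or by the definition of $\Pi$, and we apply Proposition \ref{fail}. At the threshold some profile tends to $0$ or $\alpha$, by the proof of Theorem \ref{T1} or by \eqref{closed}. Hence $U(+\infty)\in\{0,\alpha\}$, and Proposition \ref{line} settles the case $d=1$. The remaining case is Proposition \ref{curved}.\qed

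\subsection{Two estimates}

We regard a function $u(t,x)$ as a function of $(t,y)$. Then $\partial_t-\Delta-F$ acts on it as
\[
\cR u=\partial_tu-\cN u+\kappa\,\partial_xu,\qquad\kappa=\frac{d-1}{|y|}=\frac{d-1}{R+st-x},
\]
with $\kappa=0$ for $d=1$. For $d\ge2$, the point $y=0$ contributes nothing to the weak formulation for Lipschitz functions. For sterile males, the true reaction term differs from $F$ by at most $C|m-m_S(x)|$.

\begin{lemma}\label{males}
With $C$ independent of $R$, we have
\[
|m(t,y)-m_S(x)|\le Ce^{-\mu_St}+\frac{C(d-1)}{1+R+st}.
\]
\end{lemma}

\begin{proof}
For $d=1$, $m_S(x)$ solves the same equation as $m$, and the maximum principle concludes. For $d\ge2$, let $\zeta(y)$ be a smooth cut-off, equal to $0$ for $|y|\le1$ and to $1$ for $|y|\ge2$. Then $\zeta m_S$ solves this equation up to an error bounded by
\[
\frac{Ce^{-\eta|x|}}{1+|y|}\le\frac C{1+R+st},
\]
and $(1-\zeta)m_S$ obeys the same bound. We conclude by the maximum principle, since $\int_0^te^{-\mu_S(t-\tau)}(1+R+s\tau)^{-1}d\tau\le C(1+R+st)^{-1}$.
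\end{proof}

\begin{lemma}\label{wait}
Let $\theta\in(0,\alpha)$.
\begin{enumerate}
\item Let $W(x)$ have a positive infimum and satisfy $W\ge1$ near $-\infty$. For every large $T$ there is $A$ such that \eqref{data} implies $v(T,y)\le W(x)$.
\item If $\limsup_{t\to+\infty}v\le\theta$ locally uniformly, then $v\to0$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
The reaction term is at most $\bar g(v)=\max(g(v),-\mu v)$, which is Lipschitz and negative on $(0,\alpha)$. The solution of $\dot\vartheta=\bar g(\vartheta)$, $\vartheta(0)=\theta$, tends to $0$. The positive part of $v(t+\cdot)-\vartheta$ is a sub-solution of $\partial_t-\Delta-C$. So, if $v(t,\cdot)\le\theta$ on the ball $B(y,r)$, then
\[
v(t+T,y)\le\vartheta(T)+e^{CT}\int_{|\xi|>r}\Gamma_T(\xi)\,d\xi,
\]
where $\Gamma$ is the heat kernel. The right-hand side is as small as we wish if $T$, and then $r$, are large. Both statements follow, the second one after increasing $\theta$ slightly.
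\end{proof}

\subsection{Construction of the super-solutions}

\begin{proof}[Proof of Proposition \ref{super}]
For the killing strategy, the continuity of $\Lambda$ gives a wave $\tilde U$ with $\tilde U'<0$, of the same width and for some $\tilde s>s$. For sterile males, let $\tilde U$ be a wave for a rate in $(\Pi,M)$. In both cases $\cN\tilde U$ is continuous and negative.

By \eqref{stable}, $\cN(\tilde U+\delta)\le-2\omega_0\delta$ on $\R$ for small $\delta\in(0,\alpha)$. Cutting off $\tilde U$ far to the right, we obtain a function $W\ge\delta$ such that $\cN W\le-\omega_0\delta$, $W(-\infty)>1$, and $W=\delta$ on some half-line $x\ge K$. For $R>K$,
\[
\cR W\ge\omega_0\delta-\frac C{R-K}.
\]
By Lemma \ref{males}, $W$ is a super-solution of the equation for $v$ on $t\ge T$, if $R$ and $T$ are large. The first part of Lemma \ref{wait} and the comparison principle give $v\le W$ for $t\ge T$. The second part gives $v\to0$.
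\end{proof}

\begin{proof}[Proof of Proposition \ref{line}]
\textbf{Case 1:} $U(+\infty)=0$. The self-adjoint operator $H$ has at most countably many eigenvalues. Choose $\omega\in(0,\omega_0)$ that is not one of them, with $\omega<\mu_S$ in the case of sterile males. With $\psi$ from Lemma \ref{linear}, set
\[
\bar u=U+\eps e^{-\omega(t-T)}\psi,\qquad t\ge T .
\]
For small $\eps$, Taylor's formula gives $\cR\bar u\ge\frac\eps2e^{-\omega(t-T)}$. For large $T$ this dominates the error $Ce^{-\mu_St}$ of Lemma \ref{males}.

The function $\psi$ may change sign, but its limits are positive. So $U+\eps\psi$ satisfies the hypotheses of Lemma \ref{wait} for small $\eps$. Therefore $v\le\bar u$ for $t\ge T$, and $\bar u\to0$ locally uniformly in $y$.

\medskip
\textbf{Case 2:} $U(+\infty)=\alpha$. Since $|F(x,1)|\le Ce^{sx}$, \eqref{stable} and the maximum principle give
\begin{equation}\label{lefttail}
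1-U(x)\le Ce^{sx}.
\end{equation}

\emph{Step 1. The corrector.} We claim that there is $\psi\in W^{2,\infty}(\R)$, equal to $1$ near $-\infty$ and to a negative constant near $+\infty$, such that
\[
\psi''+q\psi\le-\omega_0 .
\]
Choose $K,k>0$ such that $q\le-\omega_0$ for $x\le-K$ and $q\ge k^2$ for $x\ge K$. This is possible because $g'(\alpha)>0$. Let $\psi_0\in W^{2,\infty}$ be equal to $1$ for $x\le-K$, solve $\psi_0''+q\psi_0=-\omega_0$ on $[-K,K]$, and vanish near $+\infty$. Let $\zeta$ be equal to $0$ for $x\le K$, to $1-\cos k(x-K)$ on $[K,K+\pi/k]$, and to $2$ afterwards. Then $\zeta''+q\zeta\ge k^2$ for $x>K$. So $\psi=\psi_0-C\zeta$ is suitable for large $C$.

\emph{Step 2. The amplitude.} Let $h$ be the bounded solution of
\[
\partial_th=\partial_{xx}h-s\partial_xh\quad(t>T),\qquad h(T,x)=\min(1,e^{s(x-B)/2}).
\]
Then $0<h\le1$. The function $j=e^{-s(x-B)/2+s^2(t-T)/4}h$ solves the heat equation with datum $\min(1,e^{-s(x-B)/2})$. This datum equals $1$ on $(-\infty,B]$ and has total variation $1$. So for $x<B$ and all $t>T$,
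\[
j\ge\frac12,\qquad|\partial_xj|\le\sup_{\tau>0}\Gamma_\tau(B-x)\le\frac1{B-x}.
\]
Now $2\partial_xh/h-s=2\partial_xj/j$, and $\psi'$ has compact support. We fix $B$ so large that $|(2\partial_xh/h-s)\psi'|\le\omega_0/4$ for all $x$ and all $t>T$.

\emph{Step 3. Comparison.} Let $\bar u=U+\eps h\psi$. For small $\eps$,
\[
\cR\bar u=-\eps h\Big[\psi''+\Big(2\frac{\partial_xh}h-s\Big)\psi'+q\psi\Big]+O(\eps^2h^2)\ge\frac{\eps\omega_0}2\,h .
\]
For sterile males, $e^{\mu_St}(m_S-m)$ solves the same equation as $h$, with datum $m_S$ at $t=0$. It stays between $0$ and the stationary super-solution $C\min(1,e^{sx})$. A second comparison, from time $T$ on, gives $0\le m_S-m\le Ce^{-\mu_ST}h$. So this error is absorbed for large $T$.

The function $\bar u(T,\cdot)$ does not depend on $T$. It has a positive infimum for small $\eps$, and it exceeds $1$ near $-\infty$ by \eqref{lefttail}. Lemma \ref{wait} thus gives $v\le\bar u$ for $t\ge T$.

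In the variables $(t,y)$, $h$ solves the heat equation, and its datum has limits $0$ and $1$. Hence $h\to\frac12$ locally uniformly in $y$, and
\[
\limsup_{t\to+\infty}v\le\alpha+\frac\eps2\psi(+\infty)<\alpha
\]
locally uniformly. The second part of Lemma \ref{wait} concludes.
\end{proof}

\subsection{Construction of the sub-solutions}

In the rest of this section $R$ is fixed and $\liminf_{\rho\to+\infty}v_0>\alpha$. For bounded $m$ we have $g(u,m)\ge g(u)-Cmu$. By Lemma \ref{males}, there are therefore $K_0$ and $t_0$ such that, for both strategies, the reaction term is at least $\underline g(v)$ when $|x|\ge K_0$ and $t\ge t_0$.

\begin{lemma}\label{below}
The following assertions hold.
\begin{enumerate}
\item There is $k\ge k_0$ such that $v\ge\chi_k(x)$ for all large $t$.
\item There is $r>0$ with this property: if, at some time $t\ge t_0$, $v\ge\sigma$ on a ball of radius $r$ contained in $\{x\ge K_0\}$, then $v\to1$ locally uniformly.
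\item Let $Z$ be a sub-solution of $\cN u=0$ with values in $[0,1]$, such that $v\ge Z(x)-o(1)$ uniformly as $t\to+\infty$. Then $v\ge U[Z](x)-o(1)$ uniformly for bounded $x$. If $U[Z](+\infty)=1$, then $v\to1$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
1. On a bounded time interval, the reaction term tends to $g$ as $\rho\to+\infty$. Comparison with $\dot\vartheta=g(\vartheta)$, as in Lemma \ref{wait}, gives a time $t_1\ge t_0$ with $\liminf_{\rho\to+\infty}v(t_1,\cdot)>\sigma$. Then $v(t_1,\cdot)\ge\chi_k$ for some $k\ge\max(k_0,K_0)$. Since $\chi'\le0$, $\chi_k(x)$ is a sub-solution for $t\ge t_1$ in every dimension.

2. For large $r$ there is a solution of $\Delta\Phi+\underline g(\Phi)=0$ in the ball of radius $r$, with $0<\Phi<\sigma$ inside and $\Phi=0$ on the boundary. It is obtained by minimizing the associated energy, with $\underline g$ replaced by $0$ outside $[0,\sigma]$; the minimum is negative because $\int_0^\sigma\underline g>0$. We have $\max\Phi>\alpha$, and we extend $\Phi$ by $0$.

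The solution of $\partial_tu-\Delta u=g(u)$ starting from $\Phi$ increases to a positive steady state. By sliding, this state lies above all translates of $\Phi$. So it is at least $\max\Phi>\alpha$ everywhere, and it equals $1$.

The ball of the statement stays in $\{x\ge K_0\}$, so $v$ stays above a fixed translate of $\Phi$. Every limit of $v(t_n+\cdot,\cdot)$ with $t_n\to+\infty$ is an entire solution of $\partial_tu-\Delta u=g(u)$ above this translate. Hence it equals $1$.

3. Let $t_n\to+\infty$, and let $y_n$ be such that $x(t_n,y_n)$ is bounded. We rotate the axes and use the frame that moves with the carpet near $y_n$. By parabolic estimates and Lemma \ref{males}, a subsequence of the translates of $v$ converges to an entire solution of
\[
\partial_tu=\Delta u-s\partial_xu+F(x,u),\qquad(x,x')\in\R\times\R^{d-1}.
\]
This solution is above $Z(x)$ at all times. Comparing from times that tend to $-\infty$, we see that it is above $U[Z](x)$. This proves the first claim. The second one follows from assertion 2.
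\end{proof}

\begin{proof}[Proof of Proposition \ref{fail}]
Apply assertions 1 and 3 of Lemma \ref{below} with $Z=\chi_k$.
\end{proof}

\subsection{The critical width in dimension $d\ge2$}

We now prove Proposition \ref{curved}. Here $\kappa>0$, and $\kappa$ is of order $1/t$ for bounded $x$. A decreasing planar sub-solution thus has a margin of order $1/t$, and we use this margin to raise it slowly.

\subsubsection{A family of planar sub-solutions}

By Proposition \ref{lower}, the minimal profile $U$ corresponds to a minimizer $a_*=U(L)$ of \eqref{Lambda}. In particular $\alpha<U(0)<1$.

For $b\in(\alpha,1)$, let $V$ solve $\cN V=0$ on $(-\infty,L]$, with $V(0)=b$ and $V'=-Q(V)$ for $x\le0$. For $x\le0$, the derivative $\phi=\partial_bV=Q(V)/Q(b)$ is positive and bounded. At $x=0$ we have $\phi'-s\phi=-\hat Q'(b)>0$, and in the carpet $(\phi'-s\phi)'=\mu\phi$. So $\phi>0$ on $(-\infty,L]$. Moreover $V(L)>1$ for $b$ close to $1$.

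We can therefore use $a=V(L)$ as a $C^1$ parameter on an interval $[a_0,1]$, with $0<a_0<a_*$. We write $V_a$ for the corresponding solution. The derivative $\partial_aV_a$ is positive and bounded. We claim that
\begin{equation}\label{corner}
V_a'(L)\le-P(a)\qquad\text{for }a_0\le a\le\beta_s .
\end{equation}
Otherwise, with $a^+=\max(a,\alpha)$, the point $Y=(a,sa-V_a'(L))$ satisfies $Y\le X(a^+)$ and $Y\ne X(a^+)$. Since $S_LY=(b,\hat Q(b))$ with $b>\alpha$, we get $D(S_LX(a^+))>0$. This means that $\ell(a^+)<\Lambda(c)$, which is impossible. By \eqref{corner} and \eqref{coop}, we also have $V_a'<0$ on $(-\infty,L)$ for these values of $a$.

For $a_0\le a<\beta_s$, let $Z_a$ be the continuous function that equals $V_a$ for $x\le L$ and solves $Z_a'=-P(Z_a)$ for $x\ge L$. By \eqref{corner}, it is a sub-solution of $\cN u=0$. It satisfies $Z_a'<0$, so it is also a sub-solution of $\cR u=0$. The derivative $\partial_aZ_a$ is positive, and it is bounded locally uniformly in $a$.

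Fix $a\in[a_0,a_*)$, so that $Z_a<U$. For any $K$, Lemma \ref{below} gives a time $t_1$ after which $v\ge Z_a$ on $\{|x|\le K\}$ and $v\ge\chi_k$ everywhere. Take $K$ large. By \eqref{stable}, the function $Z_a-\delta_0e^{-\omega_0(t-t_1)}$ is a sub-solution on $\{|x|\ge K\}$. It is below $v$ at time $t_1$, because $\sigma>1-\delta_0$. Hence
\begin{equation}\label{start}
v\ge Z_a(x)-C_ae^{-\omega_0t}\qquad\text{for large $t$, if }a_0\le a<a_* .
\end{equation}

\subsubsection{Slow carpets: $s<c^*$}

By Proposition \ref{interior}, there is $a_1<\beta_s$ larger than all the minimizers of \eqref{Lambda}. For $t\ge t_2$, set
\[
\underline u=Z_{a(t)}(x)-\frac\eps t,\qquad a(t)=\min\Big(a_1,\ a_0+\eps^2\ln\frac t{t_2}\Big).
\]
Away from the corner,
\[
\cR\underline u\le\frac{C\eps^2}t+\frac\eps{t^2}+\kappa Z_a'+F(x,Z_a)-F\Big(x,Z_a-\frac\eps t\Big).
\]
Fix a large $K$. For $|x|\ge K$, the last difference is at most $-2\omega_0\eps/t$ by \eqref{stable}. For $|x|\le K$, it is at most $C\eps/t$, while $\kappa Z_a'\le-\eta/t$. So $\underline u$ is a sub-solution if $\eps$ is small and $t_2$ is large. By \eqref{start}, it is below $v$ at a large time $t_2$.

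The function $a(t)$ reaches $a_1$ in finite time, so $v\ge Z_{a_1}-\eps/t$ for large $t$. The profile $U[Z_{a_1}]$ is at least $a_1$ at $x=L$. By Proposition \ref{lower}, it cannot tend to $0$ or $\alpha$. Thus it tends to $1$, and Lemma \ref{below} gives $v\to1$.

\subsubsection{Fast carpets: $s\ge c^*$}

Now $a_*=\beta_s=\alpha$, and the family $Z_a$ never rises above $U$. We use the margin differently, to maintain a density $\alpha+\eta/t$ on a layer whose width is a large multiple of $\ln t$.

Let $\Psi:\R\to(0,\alpha)$ be a decreasing front of \eqref{aut} from $\alpha$ to $0$. Both roots of $\lambda^2-s\lambda+g'(\alpha)$ are positive, so $\alpha-\Psi(z)\le Ce^{\lambda_0z}$ for some $\lambda_0>0$. We fix
\[
C_g=1+\max_{[0,1]}|g'|,\qquad N_0=1+\frac{2C_g}{g'(\alpha)},\qquad N>\max\Big(\frac2{\lambda_0},\,4\sqrt d\,N_0\Big).
\]

\textbf{Step 1.} \emph{The left piece.} Let $\psi$ be a smooth function on $(-\infty,L]$ such that
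\[
\psi=-1\ \text{ for }x\le0,\qquad\psi''-s\psi'-\mu\psi=1\ \text{ on }[L/2,L],\qquad\psi(L)=0,\quad\psi'(L)=-1 .
\]
Consider $u^l=V_{a(t)}+\eps\psi/t$, where $a(t)$ is any function with
\begin{equation}\label{adm}
a_0\le a(t)\le\alpha+\frac1t,\qquad|\dot a(t)|\le\frac{\eps^2}t .
\end{equation}
With $\cL_a$ the linearization of $\cN$ at $V_a$, we have
\[
t\,\cR u^l\le C\eps^2+t\kappa V_a'-\eps\cL_a\psi+\frac Ct .
\]
Fix a large $K$. For large $t$ we distinguish three regions:
\begin{itemize}
\item for $x\le-K$, we have $V_a'<0$ and $\cL_a\psi\ge2\omega_0$;
\item on $[-K,L/2]$, we have $t\kappa V_a'\le-\eta$, and $\cL_a\psi$ is bounded;
\item on $[L/2,L]$, we have $\cL_a\psi=1$ and $t\kappa V_a'\le C(a-\alpha)_+\le C/t$.
\end{itemize}
We can thus fix $\eps>0$ such that $\cR u^l\le0$ for large $t$, whenever \eqref{adm} holds.

\medskip
\textbf{Step 2.} \emph{The right piece.} Let $C_0$ be a Lipschitz constant of $a\mapsto V_a'(L)$. Choose $\gamma>0$ so small that $p_\infty=\omega_0\gamma/g'(\alpha)$ satisfies $p_\infty<1$ and $C_0p_\infty<\eps$. We construct $p\in W^{2,\infty}(\R)$ such that
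\begin{equation}\label{peq}
p''-sp'+g'(\Psi)p\ge N|\Psi'|+\omega_0\gamma .
\end{equation}
On a half-line $z\ge K_1$ with $K_1$ large, the constant $p=-\gamma$ is suitable. For $z\le K_1$, we solve \eqref{peq} with equality, with $p(K_1)=-\gamma$ and $p'(K_1)=0$. As $z\to-\infty$, the coefficients converge to those of $p''-sp'+g'(\alpha)p=\omega_0\gamma$, which is exponentially stable in the backward direction. Therefore
\[
p(-\infty)=p_\infty>0,\qquad p'(-\infty)=0 .
\]
The point is that this limit is small, however large $N$ is.

For $x\ge L$ and $t\ge t_2$, set
\[
u^r=\Psi(z)+\frac{p(z)}t,\qquad z=x-L+z_0(t),\qquad z_0(t)=-\xi_0-N\ln\frac t{t_2}.
\]
Where $p'(z)\ne0$ we have $x=O(\ln t)$, and so $\kappa=O(1/t)$. Using $\kappa\Psi'\le0$ and \eqref{peq}, we get
\[
t\,\cR u^r\le N|\Psi'|-\big(p''-sp'+g'(\Psi)p\big)+\frac Ct\le-\omega_0\gamma+\frac Ct .
\]
Hence, for any $\xi_0$, $u^r$ is a sub-solution if $t_2$ is large.

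\medskip
\textbf{Step 3.} \emph{Gluing and comparison.} Take $a(t)=\Psi(z_0)+p(z_0)/t$, so that $u^l=u^r$ at $x=L$. We fix $\xi_0$ so large that, on $(-\infty,-\xi_0]$,
\[
\Psi\ge a_0,\qquad0<p<1,\qquad N|\Psi'|\le\eps^2/2,\qquad C_0\,p+|p'|\le\eps .
\]
Then \eqref{adm} holds for large $t_2$. We apply \eqref{corner} at the value $\Psi(z_0)$, where $-P(\Psi(z_0))=\Psi'(z_0)$. This gives
\[
\partial_xu^l(t,L)=V_{a(t)}'(L)-\frac\eps t\le\Psi'(z_0)+\frac{C_0\,p(z_0)-\eps}t\le\Psi'(z_0)+\frac{p'(z_0)}t=\partial_xu^r(t,L).
\]
So the two pieces form a sub-solution $\underline u$.

Fix $a'\in(\Psi(-\xi_0),\alpha)$. As $t_2\to+\infty$, $\underline u(t_2,\cdot)$ converges uniformly to $Z_{\Psi(-\xi_0)}$, which is strictly below $Z_{a'}$. Outside a fixed compact set of values of $x$, the correctors equal $-1$ and $-\gamma$. It follows that $\underline u(t_2,\cdot)\le Z_{a'}-\min(\eps,\gamma)/t_2$ everywhere for large $t_2$. By \eqref{start} and the comparison principle, $\underline u\le v$ for $t\ge t_2$, if $t_2$ is large.

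For $L\le x\le\frac N2\ln t$ we have $z\le-\frac N2\ln t+C$. There $\alpha-\Psi(z)=o(1/t)$, because $\lambda_0N>2$. Consequently, for large $t$,
\begin{equation}\label{layer}
v(t,\cdot)\ge\alpha+\frac{p_\infty}{2t}\qquad\text{on }\Big\{L\le x\le\frac N2\ln t\Big\}.
\end{equation}

\textbf{Step 4.} \emph{Reinvasion.} Fix a large $t$. The annulus in \eqref{layer} contains a cube with half-side $N_0\ln t$, whose center we denote by $\bar y$. At later times this cube is behind the carpet, so the reaction term in it is $g$.

Let $\dot\vartheta=g(\vartheta)$ with $\vartheta(0)=\alpha+p_\infty/(2t)$. This function reaches $(1+\sigma)/2$ at a time $\tau_1\le2\ln t/g'(\alpha)$. The maximum principle in the cube gives
\[
\vartheta(\tau)-v(t+\tau,y)\le2e^{C_g\tau}\,t^{-N_0}\sum_{i=1}^d\cosh(y_i-\bar y_i).
\]
Indeed, the right-hand side solves $\partial_\tau u-\Delta u=(C_g-1)u$ and exceeds $1$ on the boundary of the cube. At time $\tau_1$ it is $O(1/t)$ on the ball $B(\bar y,r)$, by the choice of $N_0$. Thus $v(t+\tau_1,\cdot)\ge\sigma$ on this ball, and Lemma \ref{below} gives $v\to1$. This completes the proof of Proposition \ref{curved}.\qed

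\section{A numerical illustration}\label{S5}

This example is not used in the proofs. Take $g(u)=u(1-u)(u-\frac14)$, $\mu=1$ and $c=0$, which satisfy the hypotheses of \cite[Theorem 1]{ALV} and of \cite{LL}. Then $P^2=-2G$, $Q^2=\frac1{12}-2G$ and $\beta=(5-\sqrt7)/6$. Along \eqref{coop}, $u^2-w^2$ is constant and $u+w$ is proportional to $e^z$. Therefore
\[
\ell(a)=\ln\frac{b+Q(b)}{a+P(a)},\qquad\text{where}\quad b^2+2G(b)=a^2+2G(a)+\frac1{12}.
\]
This gives the following rounded values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$a$ & $P(a)$ & $b$ & $Q(b)$ & $\ell(a)$\\
\hline
$\alpha=0.250$ & 0.068 & 0.377 & 0.290 & 0.743\\
$0.370$ & 0.037 & 0.461 & 0.278 & 0.597\\
$\beta\approx0.392$ & 0 & 0.479 & 0.275 & 0.653\\
\hline
\end{tabular}
\end{center}
The last line is the wave with $u'(L)=0$. The second line is a decreasing wave for a strictly narrower carpet, in agreement with Proposition \ref{interior}.

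\section{Conclusions and perspectives}\label{S6}

The planar thresholds $\Lambda(c)$ and $\Pi(c,L)$ govern eradication in every dimension. For the killing strategy, the dimension matters only at the critical width, which succeeds on the line and fails for an annulus. For fast carpets, \eqref{asym} shows that the least time of exposure, $\Lambda(c)/|c|$, tends to $\mu^{-1}\ln(1/\alpha)$. This is the time needed to bring a homogeneous population from $1$ down to $\alpha$. Similarly, the least number of sterile males per unit of swept length tends to the dose $m^*$ of the homogeneous problem.

We have not decided the case $M=\Pi(c,L)$ for $d\ge2$. There curvature also deforms the distribution of the sterile males, and the perturbation of order $1/t$ has no evident sign. It would also be interesting to obtain sharp thresholds for the system with several life stages of \cite{ALNV}, for which the scalar energy and the phase plane are not available.

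\end{document}
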